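\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Small noise estimation: necessary and sufficient conditions]
{Estimation of Gaussian signals in a small white noise: necessary and sufficient conditions for the exact asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleptsyna, Marushkevych and Chigansky found the small noise asymptotics of the filtering and interpolation errors for the fractional Ornstein--Uhlenbeck signal. We determine all Gaussian driving noises with stationary increments for which formulas of this form hold. The criterion is necessary and sufficient, assumes nothing about the spectral measure, and shows that each of the two formulas implies the other. We also go beyond power laws. For a class of spectral densities containing all monotone and all regularly varying ones, Wiener's stationary formula is asymptotically exact on every finite interval if and only if the spectral tail decays slower than any exponential.
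\end{abstract}

\maketitle

\section{Introduction}
Let the signal $X$ and the observation $Y$ be generated by
\begin{equation}\label{sys}
X_t=\beta\int_0^tX_sds+G_t,\qquad Y_t=\mu\int_0^tX_sds+\sqrt\eps B_t .
\end{equation}
Here $\beta\in\Real$, $\mu\ne0$, and $B$ is a standard Brownian motion. The driving noise $G$ is independent of $B$ and is an arbitrary centered, mean square continuous Gaussian process with stationary increments and $G_0=0$. Every such process can be written as
\[
G_t=\int_\Real\frac{e^{i\omega t}-1}{i\omega}Z(d\omega),\qquad \E|Z(d\omega)|^2=\frac{\sigma(d\omega)}{2\pi},
\]
where $\sigma$ is an even measure with $\int(1+\omega^2)^{-1}\sigma(d\omega)<\infty$. The fractional Brownian motion (fBm) $B^H$ corresponds to $\sigma(d\omega)=\kappa_H|\omega|^{1-2H}d\omega$ with $\kappa_H=\Gamma(2H+1)\sin\pi H$.

We study the minimal mean squared error
\[
P_{t,T}(\eps)=\E\big(X_t-\E(X_t\,|\,Y_s,\ s\le T)\big)^2
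\]
of interpolation ($0<t<T$) and of filtering ($t=T$) as $\eps\to0$. It depends on $\eps$ and $\mu$ only through $\eps/\mu^2$, so we set $\mu=1$. The symbol $\sim$ means that the ratio of the two sides tends to one.

For $G=B^H$, $H\in(0,1)$, Kleptsyna, Marushkevych and Chigansky \cite[Theorem 2.1]{KMC} proved that
\begin{equation}\label{old}
P_{t,T}(\eps)\sim\frac{\eps\,(\kappa_H/\eps)^p}{\sin\pi p}
\begin{cases}p,&0<t<T,\\ 1,&t=T,\end{cases}
\qquad p=\frac1{2H+1}.
\end{equation}
Their proof rests on fine asymptotics of eigenvalues and eigenfunctions, obtained by the method of \cite{ChK}; see also \cite{N}. Afterman, Chigansky, Kleptsyna and Marushkevych \cite{ACKM} extended the analysis of the filtering error to fractional observation noise and to the large time limit. These arguments use the exact power form of $\sigma$.

For a stationary signal with spectral density $f$, observed on the whole line or on a half-line, the interpolation and filtering errors are given by the formulas of Wiener \cite{W} and of Yovits and Jackson \cite{YJ}:
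\begin{equation}\label{wiener}
\Psi(\eps)=\frac1{2\pi}\int_\Real\frac{\eps f(\omega)}{\eps+f(\omega)}d\omega,\qquad
\Phi(\eps)=\frac\eps{2\pi}\int_\Real\log\Big(1+\frac{f(\omega)}\eps\Big)d\omega .
\end{equation}
On a finite interval, and for sufficiently regular $f$, time averages of the errors can be derived from Widom's eigenvalue asymptotics \cite{W1,W2} and Duncan's identity \cite{D}. A singular perturbation approach is given in \cite[Chapter 5]{R}. The absence of $T$ from \eqref{old} is akin to the screening effect in kriging, see Stein \cite{S}.

In this paper we find exactly which noises $G$ lead to \eqref{old}, and what replaces it when the spectrum is not of power type.

\section{The main results}
Fix any $\omega_0>0$ and define the finite measure
\[
F(d\omega)=\mathbf 1_{\{|\omega|>\omega_0\}}\frac{\sigma(d\omega)}{\omega^2+\beta^2}.
\]
We write $\widehat k(x)=\int e^{-ixy}k(y)dy$, and $|A|$ for the Lebesgue measure of a set $A$. Given $T_0\in(0,\infty]$, a \emph{window} is a function $k\ge0$ with $\int k=1$ and $\widehat k\in C_c^\infty(-T_0,T_0)$.

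\begin{thm}\label{thm1}
Let $G$ be any noise as above and $T_0\in(0,\infty]$. Let $\Lambda$ be regularly varying at zero with index $-p$, where $0<p<1$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $P_{T,T}(\eps)\sim\eps\Lambda(\eps)/\sin\pi p$ for all $0<T<T_0$.
\item[(b)] $P_{t,T}(\eps)\sim p\,\eps\Lambda(\eps)/\sin\pi p$ for all $0<t<T<T_0$.
\item[(c)] For all $0<T<T_0$, the eigenvalues $\lambda_j$ of the covariance operator of $X$ on $[0,T]$ satisfy $\#\{j:\lambda_j>\lambda\}\sim T\Lambda(\lambda)/\pi$ as $\lambda\to0$.
\item[(d)] For every window $k$,
\[
\big|\{\omega:(F*k)(\omega)>\lambda\}\big|\sim2\Lambda(\lambda),\qquad\lambda\to0 .
\]
\end{enumerate}
Their validity does not depend on $\beta$.
\end{thm}

\begin{rem}
Suppose that $F([\omega,\omega+y])\sim y\kappa\omega^{-2H-1}$ as $\omega\to\infty$ for every $y>0$, with some $\kappa,H>0$. Then $(F*k)(\omega)\sim\kappa|\omega|^{-2H-1}$, and (d) holds with $T_0=\infty$, $p=1/(2H+1)$ and $\Lambda(\lambda)=(\kappa/\lambda)^p$. This contains \eqref{old}. It also covers some singular spectra, such as atoms of mass $\frac\kappa2j^{-H-1}$ at the points $\pm\sqrt j$. In that case the spectral density, and with it both expressions in \eqref{wiener}, is zero.
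\end{rem}

\begin{rem}
The local regularity of $G$ does not decide whether \eqref{old} holds. The process $G_t=(B^H_t+B^H_{t+\tau}-B^H_\tau)/\sqrt2$ satisfies $\E G_t^2\sim t^{2H}$ as $t\to0$, and its spectral measure is $\kappa_H|\omega|^{1-2H}(1+\cos\tau\omega)d\omega$. The measure of the set in (d) is asymptotic to
\[
2(\kappa_H/\lambda)^p\,\frac1{2\pi}\int_0^{2\pi}\big(1+|\widehat k(\tau)|\cos x\big)^pdx .
\]
By strict concavity, \eqref{old} holds for all $T<T_0$ if and only if $T_0\le\tau$.
\end{rem}

The second result does not presuppose a power law. Assume that $F$ has a density $f$, which is positive for large $\omega$ and satisfies
\begin{equation}\label{slow}
\limsup_{\omega\to\infty}\ \sup_{0\le y\le1}\frac{f(\omega+y)}{f(\omega)}\le1 .
\end{equation}
This is a one-sided form of the condition used in \cite{S}. It holds for all eventually nonincreasing and all regularly varying $f$.

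\begin{thm}\label{thm2}
Under \eqref{slow}, the relation $P_{t,T}(\eps)\sim\Psi(\eps)$ holds for all $0<t<T$ if and only if
\begin{equation}\label{tail}
\lim_{\omega\to\infty}\frac1\omega\log\int_\omega^\infty f(y)dy=0 .
\end{equation}
In that case also $P_{T,T}(\eps)\sim\Phi(\eps)$. For every $\eta>0$, the first relation is then uniform over $t\ge\eta$, $T\ge t+\eta$, and the second is uniform over $T\ge\eta$.
\end{thm}

\begin{rem}
In particular, \eqref{old} is uniform in the horizon $T$, for every $\beta$. Two examples outside the power scale follow, with $L=\log(1/\eps)$. If $f(\omega)\sim1/(\omega\log^2\omega)$, both errors are asymptotic to $1/(\pi L)$. If $f(\omega)\sim e^{-\omega^\alpha}$ with $0<\alpha<1$, then
\[
P_{t,T}\sim\frac\eps\pi L^{1/\alpha}\quad(0<t<T),\qquad P_{T,T}\sim\frac\eps\pi\frac{\alpha}{1+\alpha}L^{1+1/\alpha}.
\]
For $\alpha\ge1$ condition \eqref{tail} fails.
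\end{rem}

The proofs need no information on eigenfunctions. Their analytic input is the following non-asymptotic inequality. Throughout the paper,
\[
q(x)=\frac x{x+\eps},\qquad\N[m]=\frac1{2\pi}\int_\Real q(m(\omega))d\omega,\qquad L=\log\frac1\eps .
\]

\begin{thm}\label{thm3}
Let $m>0$ be even and integrable, with $|\log m(x)-\log m(y)|\le a|x-y|$. Let $K$ be the operator on $L^2[0,T]$ with kernel $\frac1{2\pi}\int e^{i\omega(s-t)}m(\omega)d\omega$. Then, for all $T,\eps>0$,
\[
\tr q(K)\le\big(\sqrt T+2\sqrt{a/\pi}\big)^2\,\N[m].
\]
\end{thm}

\section{Proof of Theorem \ref{thm1}}
Constants denoted by $C$ do not depend on $\eps$. The first two subsections apply to every $G$ and are also used in Section \ref{sec4}.

\subsection{Errors and traces}
Let $S$ be a centered, mean square continuous Gaussian signal, observed as in \eqref{sys}, with covariance operator $K_T^S$ on $L^2[0,T]$. Its estimation error is
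\begin{equation}\label{var}
P^S_{t,T}=\min_{g\in L^2[0,T]}J(g),\qquad J(g)=\E\Big(S_t-\int_0^Tg(r)S_rdr\Big)^2+\eps\|g\|^2 .
\end{equation}
The minimizer is $h(\cdot,t)$, where $h$ is the continuous kernel of $q(K_T^S)$, and
\begin{equation}\label{excess}
P^S_{t,T}=\eps h(t,t),\qquad J(g)-P_{t,T}^S\ge\eps\|g-h(\cdot,t)\|^2 .
\end{equation}
Put $N_T^S(\eps)=\tr q(K_T^S)$ and $D^S_T(\eps)=\log\det(1+K_T^S/\eps)$. Then
\begin{equation}\label{int}
\int_0^TP^S_{t,T}dt=\eps N^S_T,\qquad\int_0^TP^S_{t,t}dt=\eps D^S_T,\qquad D^S_T(\eps)=\int_\eps^\infty N^S_T(\lambda)\frac{d\lambda}\lambda .
\end{equation}
The second identity is Duncan's theorem \cite{D}, since $D_T^S/2$ is the mutual information between the signal and the observations; see also \cite{GSV}.

We use the standard facts that $A\mapsto\tr q(A)$ is increasing, concave and subadditive on nonnegative trace class operators, and that a perturbation of rank $j$ changes it by at most $j$.

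\subsection{Reduction to a stationary signal}
Splitting the spectral integral at $|\omega|=\omega_0$ gives
\begin{equation}\label{split}
X_t=\int_\Real\frac{e^{i\omega t}-e^{\beta t}}{i\omega-\beta}Z(d\omega)=U_t-e^{\beta t}U_0+W_t .
\end{equation}
Here $U$ is stationary with $\E U_sU_t=\frac1{2\pi}\int e^{i\omega(s-t)}F(d\omega)$, and the low frequency part $W$ is independent of $U$. We abbreviate $N_T=N_T^U$ and $D_T=D_T^U$.

Let $\bar P_{t,T}$ be the minimum in \eqref{var} for $S=X$ under the constraint $\int g(r)e^{\beta r}dr=e^{\beta t}$. This is the error of the best unbiased estimator when the initial condition is unknown. For such $g$,
\[
X_t-\int gX=\int_\Real\frac{e^{i\omega t}-\int g(r)e^{i\omega r}dr}{i\omega-\beta}Z(d\omega).
\]
Hence $\bar P_{t,T}\ge\max(P_{t,T},P^U_{t,T})$. A common shift of $t$ and $g$ preserves both the constraint and the variance of this expression. Consequently,
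\begin{equation}\label{mono}
\bar P_{t,T}\text{ and }P^U_{t,T}\text{ are nonincreasing in each of the lengths }t\text{ and }T-t.
\end{equation}

For a lower bound, extend $B$ to the whole line and let $d\widetilde Y_t=U_tdt+\sqrt\eps dB_t$. Fix $\eta>0$, and let $e_t$ be the residual of the optimal estimator of $U_t$ from the increments of $\widetilde Y$ on $[-\eta,T]$. These increments, together with $U_0$ and $W$, determine both $Y$ and $X-U$. Conditioning on them gives
\begin{equation}\label{sandwich}
(1-\rho^2)P^U_{t+\eta,T+\eta}\le P_{t,T}\le\bar P_{t,T},\qquad\rho=\operatorname{corr}(e_t,e_0).
\end{equation}

\begin{lem}\label{lem1}
For fixed $0<T_1<T$ we have $N_T^X=N_T+O(L)$, $D_T^X=D_T+O(L^2)$, and
\[
\int_0^T\bar P_{t,T}dt=\eps N_T+O(\eps L),\qquad\int_{T_1}^T\bar P_{t,t}dt=\eps(D_T-D_{T_1})+O(\eps L^2).
\]
\end{lem}

\begin{proof}
For $|\omega|\le\omega_0$, the $j$-th time derivative of the integrand in \eqref{split} is bounded by $C^j$ on $[0,T]$. Approximating $W$ by its Taylor polynomial of degree $j-1$ shows that the eigenvalues of $K_T^W$ beyond the first $j$ sum to at most $Ce^{-j}$. Taking $j=\lceil L\rceil$ gives $N_T^W=O(L)$. The operator $K_T^X-K_T^U-K_T^W$ has rank at most two, so $N_T^X=N_T+O(L)$. Integration in \eqref{int} gives the claim for $D_T^X$.

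Let $b(t)=e^{\beta t}$ and let $\xi$ be an independent standard normal variable. Passing from $X$ to $S=X+M\xi b$ adds the penalty $M^2(b(t)-\int gb)^2$ to $J(g)$. Thus $P^S_{t,T}\uparrow\bar P_{t,T}$ as $M\to\infty$. Moreover, $|N_T^S-N_T^X|\le1$ and
\[
D_T^S-D_T^X=\log\big(1+M^2\langle(K_T^X+\eps)^{-1}b,b\rangle\big).
\]
For $\eps\le1$ the inner product lies between $1/C$ and $C/\eps$, and the same holds with $T_1$ in place of $T$. Hence $\lim_M(D_T^S-D_{T_1}^S)=D_T^X-D_{T_1}^X+O(L)$. Now apply \eqref{int} and monotone convergence.
\end{proof}

\begin{lem}\label{lem2}
Let $n(\eps)>0$ be continuous with $n/L\to\infty$, and put $d(\eps)=\int_\eps^1n(\lambda)d\lambda/\lambda$. If $N_T\sim Tn$ for all $T<T_0$, then for $0<t<T<T_0$
\[
P^U_{t,T}\sim\bar P_{t,T}\sim\eps n,\qquad P^U_{T,T}\sim\bar P_{T,T}\sim\eps d .
\]
\end{lem}

\begin{proof}
We have $D_T\sim Td$ and $d/L^2\to\infty$. Take $0<\delta<\min(t,T-t,T_0-T)$. By \eqref{mono},
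\[
\int_T^{T+\delta}P^U_{r,r}dr\le\delta P^U_{T,T}\le\delta\bar P_{T,T}\le\int_{T-\delta}^T\bar P_{r,r}dr .
\]
Both ends are asymptotic to $\delta\eps d$ by \eqref{int} and Lemma \ref{lem1}.

Similarly, $\delta\bar P_{t,T}\le\int_0^\delta\bar P_{r,\delta}dr\sim\delta\eps n$. On the intervals $[0,t]$, $[t,t+\delta]$ and $[t+\delta,T+\delta]$, the function $r\mapsto P^U_{r,T+\delta}$ is bounded by $P^U_{r,t}$, $P^U_{t,T}$ and $P^U_{r-t-\delta,T-t}$ respectively. Integrating, we get
\[
\delta P^U_{t,T}\ge\eps(N_{T+\delta}-N_t-N_{T-t})\sim\delta\eps n .\qedhere
\]
\end{proof}

\subsection{A priori bounds}
We may assume that $\Lambda$ is continuous. In the rest of this section $n=p\Lambda/\sin\pi p$, so that $d\sim n/p$. Consider the conditions
\begin{enumerate}
\item[(b$'$)] $P^U_{t,T}\sim\eps n$ for all $0<t<T<T_0$;
\item[(c$'$)] $N_T\sim Tn$ for all $T<T_0$;
\item[(d$'$)] $\N[F*k]\sim n$ for every window $k$.
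\end{enumerate}
By Karamata's theorem for Stieltjes transforms \cite[Theorem 1.7.4]{BGT}, a nonincreasing integrable function $A$ on $(0,\infty)$ satisfies $A\sim\Lambda$ at zero if and only if
\[
\int_0^\infty q'(\lambda)A(\lambda)d\lambda\sim\frac{\pi p}{\sin\pi p}\Lambda(\eps).
\]
Therefore (d) is equivalent to (d$'$) and, by Lemma \ref{lem1}, (c) is equivalent to (c$'$).

The next lemma controls traces through the masses of unit intervals, in the spirit of the Schatten class criteria of Rochberg \cite{Ro}.

\begin{lem}\label{lem3}
Suppose that $P^U_{t,T}=O(\eps n)$ for some $0<t\le T$, or that $\N[F*k]=O(n)$ for some window $k$. Then $\N[F*k]=O(n)$ for every bounded $k\ge0$ which decays faster than all powers, and
\begin{equation}\label{short}
\lim_{T\to0}\limsup_{\eps\to0}\frac{N_T+D_T}n=0 .
\end{equation}
\end{lem}

\begin{proof}
Assume $F\ne0$. Let $F_j=F([j,j+1))$ and $\Sigma(\eps)=\sum_j\min(1,F_j/\eps)$. We first show that $\Sigma=O(n)$.

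Under the first assumption, let $g$ be the optimal weight and $\psi(\omega)=\int g(r)e^{i\omega(r-t)}dr$. Then
\[
2\pi P^U_{t,T}=\int|1-\psi|^2dF+\eps\|\psi\|^2,\qquad\|\psi'\|\le T\|\psi\| .
\]
It follows that $\sum_j\sup_{[j,j+1]}|\psi|^2\le2\|\psi\|^2+2\|\psi'\|^2=O(n)$. So $|\psi|$ exceeds $1/2$ in only $O(n)$ of the unit intervals. The others have total mass at most $8\pi P^U_{t,T}=O(\eps n)$. Hence $\Sigma=O(n)$.

Under the second assumption, choose $x_0$ and an integer $l\ge1$ such that $k\ge c>0$ on $[x_0-1/l,x_0+1/l]$. For $I_j=[j/l,(j+1)/l)$ we have $F*k\ge cF(I_j)$ on $x_0+I_j$. By subadditivity, $\Sigma\le C\sum_jq(cF(I_j))\le C\N[F*k]=O(n)$.

Next, for all small $\eps$ and all $c\in(0,1]$,
\[
\Sigma(\eps/c)\le Cc^{p/2}n(\eps).
\]
When $\eps/c$ is below a small fixed $\lambda_0$, this is Potter's bound \cite[Theorem 1.5.6]{BGT}. Otherwise $\Sigma(\eps/c)\le F(\Real)c/\eps\le C(c/\eps)^{p/2}$, and $\eps^{-p/2}\le n(\eps)$.

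Let $k\ge0$ decay rapidly, with $k\le1$ without loss of generality, and put $c_l=\sup_{|x-l|\le1}k(x)$. On $[j,j+1)$ we have $F*k\le\sum_lc_lF_{j-l}$. Therefore
\[
2\pi\N[F*k]\le\sum_l\Sigma(\eps/c_l)\le Cn\sum_lc_l^{p/2}=O(n).
\]

Now take $k(x)=e^{-|x|}/2$. The density $m=F*k$ satisfies the assumption of Theorem \ref{thm3} with $a=1$. Its covariance operator on $[0,1]$ is the $k$-average of the conjugates of $K_1^U$ by the multiplications $e^{ixt}$. Concavity gives $N_1\le C\N[m]=O(n)$, and so $D_1=O(n)$.

Finally, $K_T^U$ has the same nonzero eigenvalues as the operator $\int_0^TU_t\otimes U_t\,dt$ on the Gaussian space. For $T=1$ the latter is a sum of $j$ operators, each having the spectrum of $K^U_{1/j}$. Concavity gives $N_{1/j}(\eps)\le N_1(j\eps)$. Hence $N_{1/j}(\eps)\le D_{1/j}(\eps)\le D_1(j\eps)$, and \eqref{short} follows from $n(j\eps)\sim j^{-p}n(\eps)$.
\end{proof}

\subsection{Asymptotic equality in Jensen's inequality}
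For $T<T_0$ and a complex function $\phi\in C_c^\infty(0,T)$ with $\|\phi\|=1$, the function $k_\phi(x)=|\widehat\phi(-x)|^2/2\pi$ is a window. Jensen's inequality, used as by Berezin \cite{Be}, bounds the $|\phi|^2$-average of the interpolation error by $\eps\N[F*k_\phi]$. The main step is to show that either of (b$'$) and (d$'$) makes this bound asymptotically exact.

\begin{lem}\label{lem4}
If \textup{(b$'$)} or \textup{(d$'$)} holds, then for every such $\phi$
\begin{equation}\label{jensen}
\N[F*k_\phi]-\frac1\eps\int_0^T|\phi(t)|^2P^U_{t,T}dt=o(n).
\end{equation}
\end{lem}

\begin{proof}
Write $K=K_T^U$ and $\phi_\omega(t)=e^{i\omega t}\phi(t)$. Then
\[
\langle K\phi_\omega,\phi_\omega\rangle=(F*k_\phi)(\omega),\qquad(K\phi_\omega)(t)=e^{i\omega t}(F*\ell_t)(\omega),
\]
where $\ell_t(x)=e^{-ixt}\widehat\phi(-x)/2\pi$. For $t\in[0,T]$ we have $\widehat\ell_t=\phi(t+\cdot)\in C_c^\infty(-T_0,T_0)$ and $\int\ell_t=\phi(t)$. Expanding in the eigenfunctions of $K$ and using Plancherel's theorem and \eqref{excess}, we see that the left side of \eqref{jensen} equals $\frac1{2\pi}\int\Delta(\omega)d\omega$, where
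\[
\Delta(\omega)=q\big(\langle K\phi_\omega,\phi_\omega\rangle\big)-\langle q(K)\phi_\omega,\phi_\omega\rangle\in[0,1].
\]
Let $\lambda$ be a random variable distributed according to the spectral measure of $K$ at $\phi_\omega$. A direct computation gives $\Delta=\operatorname{cov}(\lambda/\eps,q(\lambda))/(1+\E\lambda/\eps)$. Hence $\Delta\le\alpha\gamma$, where
\[
\alpha(\omega)=\eps^{-1}\min_{c\in\mathbb C}\|(K-c)\phi_\omega\|,\qquad\gamma(\omega)=\min_{c\in\mathbb C}\|(q(K)-c)\phi_\omega\|
\]
are the standard deviations of $\lambda/\eps$ and $q(\lambda)$.

There is a window $k^*$ with $|\widehat\phi(-x)|\le Ck^*(x)$. To obtain one, convolve $k_\phi$ with $x\mapsto\sup_{|y-x|\le1}|\widehat\phi(-y)|$ and normalize. Put $f^*=F*k^*$, so that $\alpha\le Cf^*/\eps$, and let $E_M=\{f^*\le M\eps\}$. Then
\[
\int\Delta\le|\Real\setminus E_M|+\Big(\int_{E_M}\alpha^2\Big)^{1/2}\Big(\int_\Real\gamma^2\Big)^{1/2}.
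\]
Lemma \ref{lem3}, applied at noise level $M\eps$, gives $\limsup_\eps|\Real\setminus E_M|/n\le CM^{-p}$. For fixed $M$ the same lemma shows that both integrals on the right are $O(n)$, because
\begin{equation}\label{dom}
\int_{E_M}(f^*/\eps)^2\le2\pi M(M+1)\N[f^*]
\end{equation}
and $\gamma^2\le\langle q(K)\phi_\omega,\phi_\omega\rangle\le q(F*k_\phi)$. So it is enough to show that one of them is $o(n)$.

\smallskip
\emph{Assume} (d$'$). The function $\ell_t-\phi(t)k^*$ has zero integral and modulus at most $C_1k^*$, with $C_1$ independent of $t$. Let $w$ be its real or imaginary part divided by $C_1$. Then $k^*\pm w$ are windows. With $b=F*w$,
\[
2q(f^*)-q(f^*+b)-q(f^*-b)\ge\frac{2\eps b^2}{(f^*+\eps)^3}.
\]
By (d$'$) the integral of the left side is $o(n)$, and so $\int_{E_M}(b/\eps)^2=o(n)$. Thus
\[
\frac1{\eps^2n}\int_{E_M}|F*\ell_t-\phi(t)f^*|^2d\omega\to0
\]
for each $t$, and boundedly in $t$ by \eqref{dom}. Integrating over $t$ and choosing $c=f^*(\omega)$ in the definition of $\alpha$, we get $\int_{E_M}\alpha^2=o(n)$.

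\smallskip
\emph{Assume} (b$'$). Let $\eta$ be smaller than the distance from $\operatorname{supp}\phi$ to $\{0,T\}$, and let $g$ be the optimal weight for estimating $U_0$ from observations on $[-\eta,\eta]$. For $t\in\operatorname{supp}\phi$, \eqref{var} and \eqref{excess} give
\[
\eps\|g\|^2\le P^U_{\eta,2\eta}\sim\eps n,\qquad\eps\|h(\cdot,t)-g(\cdot-t)\|^2\le P^U_{\eta,2\eta}-P^U_{t,T}=o(\eps n).
\]
Choose $c=\widehat g(\omega)$ in the definition of $\gamma$. By Plancherel's theorem,
\begin{align*}
\frac1{2\pi}\int\gamma^2&\le\int_0^T\!\!\int_\Real|h(r,t)\phi(t)-g(r-t)\phi(r)|^2dt\,dr\\
&\le2\int|\phi(t)|^2\|h(\cdot,t)-g(\cdot-t)\|^2dt+2\eta^2\|\phi'\|^2\|g\|^2 .
\end{align*}
By dominated convergence the right side is at most $(2\eta^2\|\phi'\|^2+o(1))n$. Since $\eta$ is arbitrarily small, $\int\gamma^2=o(n)$.
\end{proof}

\subsection{Completion of the proof}
\subsubsection*{Equivalence of \textup{(b$'$)}, \textup{(c$'$)} and \textup{(d$'$)}}
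Lemma \ref{lem2} shows that (c$'$) implies (b$'$).

Assume (b$'$). By Lemma \ref{lem4}, \eqref{mono} and dominated convergence, $\N[F*k_\phi]\sim n$ for all $\phi$ as above. Any window $k$ is an entire function of exponential type $\tau<T_0$, bounded and nonnegative on $\Real$. By Akhiezer's factorization theorem \cite[Theorem 7.5.1]{Bo}, $k=|\psi|^2$ on $\Real$ for an entire $\psi$ of type at most $\tau/2$. Since $|\psi|=\sqrt k$ decays rapidly, the Paley--Wiener theorem shows that $\widehat\psi$ is smooth and supported in an interval of length $\tau$. So $k=k_\phi$ for some $\phi\in C_c^\infty(0,T)$ with $\tau<T<T_0$, and (d$'$) follows.

Assume (d$'$). Take $\chi\in C_c^\infty(0,T)$ with $0\le\chi\le1$ and $\chi=1$ on $[\eta,T-\eta]$. By \eqref{int} and \eqref{mono},
\[
0\le N_T-\frac1\eps\int\chi^2(t)P^U_{t,T}dt\le2N_\eta .
\]
By Lemma \ref{lem4} the subtracted term is asymptotic to $\|\chi\|^2n$. Letting $\eta\to0$ and using \eqref{short}, we obtain (c$'$).

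\subsubsection*{\textup{(c$'$)} implies \textup{(a)} and \textup{(b)}}
Fix $0<t\le T<T_0$ and $0<\eta<\min(t,T_0-T)$. By Lemma \ref{lem2}, it suffices to show that $\rho\to0$ in \eqref{sandwich}. For random variables, $\|\cdot\|$ denotes the mean square norm.

Let $e'$ be the residual of $U_t$ given the increments of $\widetilde Y$ on $[\eta,T]$. Lemma \ref{lem2} gives $\|e'-e_t\|^2=\|e'\|^2-\|e_t\|^2=o(\|e_t\|^2)$ and $\|e_0\|^2\sim\eps n$. Fix $\theta\in(0,1)$ and let $g$ be the optimal weight for $U_0$ on $[-\eta,\eta]$ at the lower noise level $\theta\eps$. Put $\zeta=U_0-\int gU$ and $\xi=U_0-\int g\,d\widetilde Y$. Then
\[
\max(\|\zeta\|^2,\theta\|\xi\|^2)\le P^U_{\eta,2\eta}(\theta\eps)\sim\theta^{1-p}\eps n .
\]
The residual $e_t$ is orthogonal to $e_0-\xi$, and $e'$ is independent of the increments of $B$ on $[-\eta,\eta]$. Hence
\[
\E e_te_0=\E e_t\xi=\E e'\zeta+\E(e_t-e')\xi .
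\]
This gives $\limsup_\eps|\rho|\le\theta^{(1-p)/2}$, and we let $\theta\to0$.

\subsubsection*{\textup{(b)} implies \textup{(b$'$)}}
Both $P$ and $P^U$ lie below $\bar P$, so Lemma \ref{lem1} gives $\int_0^T|P_{t,T}-P^U_{t,T}|dt=o(\eps n)$. Thus, for each $T<T_0$, the ratio $P^U_{t,T}/\eps n$ tends to $1$ in measure in $t\in(0,T)$. For small $\delta$ and all $r\in[t,t+\delta]$,
\[
P^U_{r,T+\delta}\le P^U_{t,T}\le P^U_{r-\delta,T-\delta},
\]
so the convergence holds at every $t$.

\subsubsection*{\textup{(a)} implies \textup{(c$'$)}}
In the same way, $P^U_{t,t}/\eps d\to1$ in measure on compact subintervals of $(0,T_0)$. By monotonicity the convergence is pointwise and bounded on such intervals. Hence $D_T-D_{T_1}\sim(T-T_1)d$ for $0<T_1<T<T_0$, and Lemma \ref{lem3} applies. Letting $T_1\to0$ and using \eqref{short} gives $D_T\sim Td\sim Tn/p$. The integrand $N_T(\lambda)/\lambda$ in \eqref{int} is monotone, so the monotone density theorem \cite[\S1.7]{BGT} gives $N_T\sim Tn$.

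\smallskip
It remains to check independence of $\beta$. By Lemma \ref{lem1}, the choice of $\omega_0$ affects $N_T$ only by $O(L)$. For large $\omega_0$, the measures $F$ corresponding to two values of $\beta$ differ by a factor arbitrarily close to one, and then so do the traces $N_T$. Hence (c$'$) does not depend on $\beta$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec4}
In this section $n=\N[f]$, so that $n\to\infty$, $\Psi=\eps n$ and $\Phi\sim\eps d$. Enlarging $\omega_0$ changes $n$ by $O(1)$ only. By \eqref{slow}, for each $\delta>0$ there is $\omega_\delta$ such that
\begin{equation}\label{growth}
f(y)\le e^{\delta(y-x+1)}f(x),\qquad y\ge x\ge\omega_\delta .
\end{equation}
In particular, we may assume that $f$ is locally bounded.

\begin{lem}\label{lem5}
Condition \eqref{tail} holds if and only if $n/L\to\infty$.
\end{lem}

\begin{proof}
We have $\pi n=\int_0^\infty q(f)\le\omega+\eps^{-1}\int_\omega^\infty f$ for every $\omega>0$. If \eqref{tail} fails, then $\int_\omega^\infty f\le e^{-c\omega}$ for some $c>0$ and arbitrarily large $\omega$. For $L=c\omega$ this gives $\pi n\le L/c+1$.

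Suppose that \eqref{tail} holds and fix $A>0$. For large $L$ we have $\int_{2AL}^\infty f\ge e^{-L/4}$. If $f\le e^{-L/2}$ on $[2AL,\infty)$, then $\pi n\ge e^{L/4}/2$. Otherwise $f(y)>e^{-L/2}$ for some $y\ge2AL$. Then \eqref{growth} with $\delta=1/(4A)$ gives $f\ge\eps$ on $[y-AL,y]$, so $\pi n\ge AL/2$.
\end{proof}

\subsection{Sufficiency}
Assume \eqref{tail} and fix $a\in(0,1)$. Define an even integrable function $m$ by
\[
m(\omega)=Me^{-a\omega}+a\int_0^\omega e^{-ay}f(\omega-y)dy,\qquad\omega\ge0 .
\]
By \eqref{slow} and Fatou's lemma, $\liminf m/f\ge1$ at infinity. Hence $f\le(1+a)m$ everywhere if $M$ is large enough. Since $m'=a(f-m)$ on $(0,\infty)$, we get $|m'|\le am$ and
\[
\int_0^\infty q(m)=\int_0^\infty\frac f{m+\eps}-\frac1a\int_0^\infty\frac{m'}{m+\eps}\le(1+a)\int_0^\infty q(f)+\frac1a\log\Big(1+\frac M\eps\Big).
\]
By Lemma \ref{lem5}, $\limsup\N[m]/n\le1+a$. Theorem \ref{thm3} now gives
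\[
\limsup_{\eps\to0}N_T/n\le(1+a)^2\big(\sqrt T+2\sqrt{a/\pi}\big)^2 .
\]
Observing $\widetilde Y$ on the whole line can only reduce the error, so $P^U_{t,T}\ge\Psi$ and $N_T\ge Tn$. Letting $a\to0$, we conclude that $N_T\sim Tn$ for all $T$. Lemma \ref{lem2} and \eqref{mono} give the uniform upper bounds
\[
P_{t,T}\le\bar P_{\eta,2\eta}\sim\Psi\quad(t\ge\eta,\ T\ge t+\eta),\qquad P_{T,T}\le\bar P_{\eta,\eta}\sim\Phi\quad(T\ge\eta).
\]

The inequality $N_T\ge Tn$ holds at every noise level, so $\eps D_T\ge T\Phi$ for all $T$. As $P^U_{T,T}$ is nonincreasing, \eqref{int} implies $P^U_{T,T}\ge\Phi$. In view of \eqref{sandwich}, it remains to show that $\rho\to0$ uniformly over $T\ge t\ge\eta$.

Let $\tilde e_t$ be the residual of $U_t$ given $\widetilde Y$ on the whole line. This process is stationary with spectral density $\eps q(f)$. We have $q(f)\le(1+a)q(m)$ and $|(q(m))'|\le aq(m)$. Replacing $q(f)$ by $(1+a)q(m)$ and integrating by parts, we get for $t\ge\eta$
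\[
\frac1\eps|\E\tilde e_t\tilde e_0|=\Big|\frac1{2\pi}\int e^{i\omega t}q(f)d\omega\Big|\le(1+a)\N[m]-n+\frac{a(1+a)}\eta\N[m].
\]
Since $a$ is arbitrary, $\E\tilde e_t\tilde e_0=o(\eps n)$ uniformly in $t\ge\eta$. Also $\|e_0-\tilde e_0\|^2\le P^U_{\eta,2\eta}-\Psi=o(\eps n)$, while $\|e_t\|^2$ and $\|e_0\|^2$ are at least $\eps n$. The identity
\[
\E e_te_0=\E\tilde e_t\tilde e_0+\E e_t(e_0-\tilde e_0)
\]
now shows that $\rho\to0$ uniformly.

\subsection{Necessity}
Suppose that \eqref{tail} fails. We show that on a short interval, a weight function which suppresses the signal on one frequency band must also suppress it on a much wider band, and so lets in too much noise.

Regard $n$ as a function of $L$. By Lemma \ref{lem5}, $n(L')\le C_0L'$ along a sequence $L'\to\infty$. Let $L$ minimize $n(L)/L^2$ on $[1,L']$. The minimum is at most $C_0/L'$, so $L\to\infty$, and eventually
\[
n(L)\le C_0L,\qquad n(L/4)\ge n(L)/16 .
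\]
We work along this sequence, with $\eps=e^{-L}$ and $n=n(L)$.

On the set $\{f\le e^{-L/2}\}$ we have $f/(f+e^{-L/4})\le2e^{-L/4}q(f)$. Hence
\[
\pi n/16\le\big|\{\omega>0:f(\omega)>e^{-L/2}\}\big|+2\pi ne^{-L/4}.
\]
So eventually $f(y)>e^{-L/2}$ for some $y\ge n/7$. By \eqref{growth} with $\delta=1/C_0$,
\[
f\ge e^{-3L/4}\quad\text{on }I=[y-n/8,y].
\]
Let $I'$ be the concentric interval of length $16n$. Expansion in Legendre polynomials gives an absolute constant $A>1$ such that $\|R\|_{L^2(I')}\le A^j\|R\|_{L^2(I)}$ for all polynomials $R$ of degree less than $j$. Put $\theta=1/(16\log A)$. Fix $T>0$ with $8eC_0T/\theta\le e^{-1/\theta}$, and let $t=T/2$.

Suppose that $P_{t,T}\le2\eps n$ for all small $\eps$. Let $g$ be the optimal weight, and set
\[
\chi(\omega)=e^{i\omega t}-c-\widehat g(-\omega),\qquad c=e^{\beta t}-\int_0^Tg(r)e^{\beta r}dr .
\]
By \eqref{var} and \eqref{split}, $\|g\|^2\le2n$ and $\int|\chi|^2f\le4\pi\eps n$. Thus $\|\chi\|^2_{L^2(I)}\le4\pi ne^{-L/4}$.

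The function $\chi$ is the Fourier transform of a measure on $[0,T]$ with total variation $O(\sqrt n)$. Let $j=\lceil\theta L\rceil$, and let $R$ be the Taylor polynomial of $\chi$ of degree $j-1$ at the center of $I$. On $I'$,
\[
|\chi-R|\le C\sqrt n\,(8enT/j)^j\le C\sqrt n\,e^{-L}.
\]
Since $A^j\le Ae^{L/16}$ and $n\le C_0L$, it follows that $\|\chi\|_{L^2(I')}\to0$. On the other hand, for any constant $c$,
\[
\int_{I'}|e^{i\omega t}-c|^2d\omega\ge|I'|-\frac4{t^2|I'|}.
\]
Therefore $4\pi n\ge\|\widehat g\|^2\ge(16-o(1))n$, a contradiction. So $P_{t,T}\sim\Psi$ fails for this pair $t,T$. \qed

\section{Proof of Theorem \ref{thm3}}
We use the phase of an outer function, a device familiar from prediction theory \cite{LM}. The function $m$ is bounded, since it is integrable and $\log m$ is Lipschitz. Put $v=q(m)$ and $u=\log(1+m/\eps)$. Then $u\in L^1\cap L^\infty$ and $|u'|\le av$.

Let $H^2_\pm$ be the Hardy spaces of the upper and lower half-planes, and let $\Pi$ be the orthogonal projection onto $H^2_+$. With $\tilde u$ the Hilbert transform of $u$, the outer function $O=e^{(u+i\tilde u)/2}$ is bounded and analytic in the upper half-plane, and $|O|^2=1+m/\eps$ on $\Real$.

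Let $g_j$ be orthonormal eigenfunctions of $K$ with eigenvalues $\lambda_j$, and define
\[
\psi_j(\omega)=\frac{O(\omega)}{\sqrt{2\pi(1+\lambda_j/\eps)}}\int_0^Te^{i\omega t}g_j(t)dt .
\]
These functions are orthonormal in $L^2(\Real)$. Since $v|O|^2=m/\eps$, they satisfy $\|\sqrt v\psi_j\|^2=q(\lambda_j)$.

Consider the unimodular function $V=e^{iT\omega}O/\overline O=e^{i(T\omega+\tilde u)}$. We have $\psi_j\in H^2_+$. Also $\overline V\psi_j\in H^2_-$, because it is a constant multiple of $\overline O\int_0^Te^{i\omega(t-T)}g_j(t)dt$. Hence the operator $Q=\Pi-V\Pi\overline V$ fixes every $\psi_j$. Its kernel is
\[
\frac i{2\pi}\,\frac{1-V(x)\overline{V(y)}}{x-y}.
\]
Bessel's inequality bounds $\sum_j\|\sqrt vQ\psi_j\|^2$ by the squared Hilbert--Schmidt norm of $\sqrt vQ$, that is,
\begin{equation}\label{HS}
\tr q(K)\le\frac1{4\pi^2}\iint v(x)\frac{|V(x+y)-V(x)|^2}{y^2}dx\,dy .
\end{equation}
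Now $|V(x+y)-V(x)|\le|e^{iTy}-1|+w(x,y)$, where $w(x,y)=\min(2,|\tilde u(x+y)-\tilde u(x)|)$. The Hilbert transform is an isometry of $L^2$ which commutes with shifts, and $v^2\le v$. Therefore
\[
\int v(x)w(x,y)^2dx\le\min\Big(4\int v,\ y^2\|u'\|^2\Big)\le\min(4,a^2y^2)\int v .
\]
Finally, $\int v=2\pi\N[m]$ and
\[
\int_\Real\frac{|e^{iTy}-1|^2}{y^2}dy=2\pi T,\qquad\int_\Real\frac{\min(4,a^2y^2)}{y^2}dy=8a .
\]
By Minkowski's inequality, the right side of \eqref{HS} is at most $(\sqrt T+\sqrt{4a/\pi})^2\N[m]$. \qed

\section{Concluding remarks}
Theorem \ref{thm1} describes all Gaussian noises with stationary increments for which the error obeys a power law with a leading term independent of the observation interval. Only the distribution of the values of the locally averaged spectrum matters. Whenever such a law holds, interpolation improves on filtering by the factor $1/p$, which is determined by the rate alone.

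Outside the power scale our criterion is complete only under \eqref{slow} and only for interpolation. We have not shown that \eqref{tail} is necessary for the filtering formula by itself. The argument also relies on the identities \eqref{int}, and so on the observation noise being white.

\end{document}
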